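# Unification in $\mathcal{ALN}$, and in $\mathcal{FL}_0$ with Terminologies, Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unification in Description Logics (DLs) asks whether concepts can be made equivalent by substituting for their variables. It is decidable for the small logic $\mathcal{FL}_0$, but applications also need negation, number restrictions or background axioms. We prove that unification becomes undecidable when $\mathcal{FL}_0$ is extended with atomic negation or with number restrictions, and that it is undecidable for $\mathcal{ALN}$. We also prove it undecidable for $\mathcal{FL}_0$ with respect to a single fixed axiom, and for $\mathcal{ELI}$ with respect to terminologies. Finally, we classify the fragments of $\mathcal{ALN}$ obtained by adding constructors to $\mathcal{FL}_0$: unification is undecidable if two satisfiable concepts can contradict each other, and ExpTime-complete otherwise.

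## 1 Motivation

A DL knowledge base describes the notions of an application domain by concepts. When it has several authors, the same notion is often described twice, by concepts that are not equivalent. Baader and Narendran [BN01] proposed *unification* for finding such redundancies: some concept names are treated as variables, and one looks for a substitution that makes the descriptions equivalent. They proved this problem ExpTime-complete for $\mathcal{FL}_0$, the logic of conjunction and value restrictions.

Few applications can be modelled in $\mathcal{FL}_0$ alone. One needs to negate concept names and to count role successors, which leads to $\mathcal{ALN}$, the core of the CLASSIC system. One also needs to compare concepts relative to a terminology. For both extensions, *matching*, the special case of an equation with variables on one side only, is decidable [BKBM99, BFM18].

Unification itself is known to be decidable for $\mathcal{FL}_0$ with regular role expressions [BK01, BK02], for $\mathcal{FL}_0$ with $\bot$ [Mor24], and for $\mathcal{EL}$ [BM10]; see [BG11] for a survey. The published undecidability results that we know of concern logics with all Boolean operators. Wolter and Zakharyaschev [WZ08] treat logics with nominals or a universal role, and Pawlowski [Paw26] has recently treated the modal logic $\mathsf K$, that is, $\mathcal{ALC}$ with one role. These results do not pass to smaller logics, which have fewer problems and fewer substitutions. To our knowledge, the cases of $\mathcal{ALN}$ and of $\mathcal{FL}_0$ with general terminologies have remained open.

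This paper settles both. Firstly, we show that unification in $\mathcal{ALN}$ is undecidable without any terminology. It suffices to add to $\mathcal{FL}_0$ the negation of one concept name, with two role names. The same reduction applies to plain $\mathcal{FL}_0$ with one fixed axiom.

Secondly, we show that if the terminology is the input, then a fixed problem with one variable is undecidable. This holds for both $\mathcal{FL}_0$ and $\mathcal{ELI}$.

Finally, we locate the border of decidability between $\mathcal{FL}_0$ and $\mathcal{ALN}$. Of the 32 combinations of additional constructors, 25 give an undecidable problem and 7 an ExpTime-complete one.

Our reduction shares its use of alternation with the argument by which Horrocks, Sattler and Tobies [HST99] proved unrestricted $\mathcal{SHIN}$ undecidable. A transitive relation does not distinguish neighbours from distant points. They nevertheless obtain a grid from such relations, by splitting the roles into two alternating copies and imposing a numerical bound. $\mathcal{ALN}$ has no transitive roles, but an inconsistency at the end of a role chain is inherited by all extensions of that chain. We use this as our transitive relation. Alternation forces every step along it to have length at least one, and a bound on the length of the chains forces almost every step to have length exactly one. The last argument is borrowed from the theory of lossy machines, where a run whose space can only shrink is eventually free of losses [AJ96, May03].

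## 2 Preliminaries

We begin with the logics and the inference problem, and then fix a normal form for concepts.

**Definition 2.1.** $\mathcal{FL}_0$-*concepts* are built from concept names $A$ and role names $R$ with the first three constructors of Figure 1. For $\mathbf K\subseteq\{\bot,\neg,\exists,\geqslant,\leqslant\}$, the logic $\mathcal{FL}_0(\mathbf K)$ also has the constructors in $\mathbf K$. With all five we obtain $\mathcal{ALN}$. The logics $\mathcal{FL}_\bot$, $\mathcal{FL}_\neg$ and $\mathcal{AL}$ correspond to $\{\bot\}$, $\{\bot,\neg\}$ and $\{\bot,\neg,\exists\}$. Numbers are written in unary.

$\mathcal{ELI}$-*concepts* are built from concept names with $\top$, $\sqcap$, $\exists R.C$ and $\exists R^-.C$.

An *interpretation* $\mathcal I$ has a non-empty domain $\Delta^{\mathcal I}$, and maps concept names to subsets and role names to binary relations on it. It extends to all concepts as in Figure 1, where $R^{\mathcal I}(x)$ is the set of $R$-successors of $x$.

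| Constructor | Syntax | Holds at $x$ iff | Symbol |
|---|---|---|---|
| top | $\top$ | always | |
| conjunction | $C\sqcap D$ | $x\in C^{\mathcal I}\cap D^{\mathcal I}$ | |
| value restriction | $\forall R.C$ | $R^{\mathcal I}(x)\subseteq C^{\mathcal I}$ | |
| bottom | $\bot$ | never | $\bot$ |
| atomic negation | $\neg A$ | $x\notin A^{\mathcal I}$ | $\neg$ |
| limited existential | $\exists R.\top$ | $R^{\mathcal I}(x)\neq\emptyset$ | $\exists$ |
| at-least restriction | $(\geqslant n\,R)$ | $\sharp R^{\mathcal I}(x)\ge n$ | $\geqslant$ |
| at-most restriction | $(\leqslant n\,R)$ | $\sharp R^{\mathcal I}(x)\le n$ | $\leqslant$ |
| existential restrictions | $\exists R.C$, $\exists R^-.C$ | some $R$-successor (resp. $R$-predecessor) of $x$ is in $C^{\mathcal I}$ | |

*Figure 1: The constructors used in this paper.*

We call $\mathbf K$ *clash-free* if $\mathbf K\subseteq\{\exists,\geqslant\}$ or $\mathbf K\subseteq\{\bot,\leqslant\}$. This is the case exactly when any two satisfiable concepts of $\mathcal{FL}_0(\mathbf K)$ have a satisfiable conjunction. Indeed, in the first case every concept holds in an infinite interpretation with all names and roles full. In the second, every satisfiable concept holds at a point that has all concept names and no successors. Every other $\mathbf K$ can express the pair $A,\neg A$ or the pair $\exists R.\top,\forall R.\bot$.

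**Definition 2.2.** Let $\mathcal L$ be one of these logics. A *terminology* $\mathcal T$ is a finite set of axioms $C\sqsubseteq D$ between $\mathcal L$-concepts. Its *models* are the interpretations with $C^{\mathcal I}\subseteq D^{\mathcal I}$ for each axiom. We write $C\sqsubseteq_{\mathcal T}D$ if this inclusion holds in all models of $\mathcal T$.

A *pattern* is an $\mathcal L$-concept in which *variables* may stand in place of unnegated concept names. A *unification problem* is a finite set of constraints $C\sqsubseteq^?D$ between patterns. An $\mathcal L$-*unifier w.r.t.* $\mathcal T$ is a map $\sigma$ from variables to $\mathcal L$-concepts such that $\sigma(C)\sqsubseteq_{\mathcal T}\sigma(D)$ for each constraint. *Unification in* $\mathcal L$ is the problem of deciding whether a unifier exists. If $\mathcal T$ is not mentioned, it is empty.

This agrees with the formulation by equations, because $C\sqsubseteq D$ iff $C\sqcap D\equiv C$. Unifiers may use names that do not occur in the problem.

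For a word $w=R_1\cdots R_k$ of role names, $\forall w.C$ stands for $\forall R_1.\cdots\forall R_k.C$. For a finite set $F$ of words, $\forall F.C$ is the conjunction of all $\forall w.C$ with $w\in F$. The empty conjunction is $\top$. The *path for* $w$ has the prefixes of $w$ as elements, the root $\varepsilon$, and an $R$-edge from $u$ to $uR$ whenever $uR$ is a prefix of $w$.

Given an $\mathcal{ALN}$-concept, write $\exists R.\top$ as $(\geqslant 1\,R)$ and $(\geqslant0\,R)$ as $\top$, distribute value restrictions over conjunctions, and delete the conjuncts $\forall w.\top$. The result is an equivalent conjunction of *particles* $\forall w.E$, where $E$ is $\bot$, $A$, $\neg A$, $(\leqslant n\,R)$, or $(\geqslant n\,R)$ with $n\ge1$.

## 3 The Undecidability of Unification

We give two reductions. The first needs no terminology, or a fixed one. The second uses a fixed unification problem. Throughout, $R$ and $S$ are two role names and $\Omega=\{R,S\}$.

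### 3.1 Unification in $\mathcal{ALN}$

**Definition 3.1.** A *domino system* $\mathcal D=(\mathsf D,H,V)$ consists of a finite set $\mathsf D$ and relations $H,V\subseteq\mathsf D\times\mathsf D$. A *periodic tiling* is a map $t:\mathbb Z_p\times\mathbb Z_q\to\mathsf D$, for some $p,q\ge1$, such that $(t(x,y),t(x+1,y))\in H$ and $(t(x,y),t(x,y+1))\in V$ for all $x,y$.

It is undecidable whether a domino system has a periodic tiling [GK72].

We write the rows of a tiling one after another, separated by $\#$, and let each cell remember the first domino of its row. Let $\mathsf B=(\mathsf D\times\mathsf D)\cup\{\#\}$, and define two relations on $\mathsf B$:

- $H'$ consists of all pairs $(\#,(d,d))$, all $((d,e),(d',e))$ with $(d,d')\in H$, and all $((d,e),\#)$ with $(d,e)\in H$.
- $V'$ consists of $(\#,\#)$ and all $((d,e),(d',e'))$ with $(d,d')\in V$.

A *helix of width* $n\ge1$ is an infinite sequence $c_0c_1\cdots$ over $\mathsf B$ that contains $\#$ and satisfies $(c_k,c_{k+1})\in H'$ and $(c_k,c_{k+n})\in V'$ for all $k$.

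**Lemma 3.2.** *If $\mathcal D$ has a periodic tiling, then there is a periodic helix with $c_0=\#$. If there is a helix, then $\mathcal D$ has a periodic tiling.*

*Proof.* Given $t$, concatenate the words
$$\#\;(t(0,y),t(0,y))\;(t(1,y),t(0,y))\cdots(t(p-1,y),t(0,y))$$
for $y=0,1,2,\dots$, read modulo $q$. This gives a periodic helix of width $p+1$.

Conversely, in a helix of width $n$ we have $c_k=\#$ iff $c_{k+n}=\#$. Let $k$ and $k+p+1$ be consecutive positions of $\#$. Then $p\ge1$, since $(\#,\#)\notin H'$. For each $y\ge0$, the $p$ letters after position $k+yn$ are pairs, and they are enclosed by two occurrences of $\#$. By the definition of $H'$, their first components form a cyclic row that respects $H$. Successive rows respect $V$. Some row occurs twice, and the rows from its first occurrence to just before its second form a periodic tiling. ∎

Next, we show that a variable can be made to range over the finite subsets of a regular language $L\subseteq\Omega^*$. Take a complete deterministic automaton for $L$, with initial state $q_0$ and transition function $\delta$. For a concept $P$, put $P^q=P$ if $q$ is accepting and $P^q=\top$ otherwise. The problem $\mathsf{type}(X,L,P)$ has a fresh variable $Z_q$ for each state $q$, and consists of
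$$Z_{q_0}\sqsubseteq^?X\qquad\text{and}\qquad P^q\sqcap\forall R.Z_{\delta(q,R)}\sqcap\forall S.Z_{\delta(q,S)}\sqsubseteq^?Z_q\quad\text{for all }q.$$

**Lemma 3.3.** *Let $P$ be a concept name or a negated concept name.*

1. *For each finite $F\subseteq L$, the map $X\mapsto\forall F.P$ extends to a unifier of $\mathsf{type}(X,L,P)$ all of whose values have the form $\forall G.P$.*
2. *If $\sigma$ is an $\mathcal{ALN}$-unifier of $\mathsf{type}(X,L,P)$, then $\sigma(X)\equiv\forall F.P$ for some finite $F\subseteq L$.*

*Proof.* Let $L_q$ be the language accepted from $q$. For (1), let $k$ bound the lengths of the words in $F$, and map $Z_q$ to $\forall\{w\in L_q\mid |w|\le k\}.P$.

For (2), consider a finite tree-shaped interpretation. If all elements reached from $x$ by words in $L_q$ satisfy $P$, then $x$ satisfies $\sigma(Z_q)$. This follows from the constraint for $q$, by induction on the height of $x$. Hence the root satisfies $\sigma(X)$ whenever all elements reached from it by words in $L$ satisfy $P$.

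Suppose that $\sigma(X)$ has a particle $\forall w.E$ with $E\neq P$ or $w\notin L$. Take the path for $w$. If $E=(\leqslant n\,U)$ for a role name $U$, give the node $w$ another $n+1$ children along $U$. Make $P$ true everywhere, except at the node $w$ when $E=P$; in that case $w\notin L$. If $E$ is a possibly negated concept name other than the name in $P$, make $E$ false at $w$. In every case $E$ fails at $w$, although the root satisfies $\sigma(X)$. This is a contradiction. ∎

Value restrictions act on the left end of the words in such a language. A clash gives access to the right end: the concept $\forall u.A\sqcap\forall u.\neg A$ is subsumed by $\forall uv.A$ for every $v$. The next lemma says that nothing else can happen.

**Lemma 3.4.** *Let $\{P,P'\}=\{A,\neg A\}$. If $\forall F.P\sqcap\forall G.P'\sqsubseteq\forall w.P$, then $w\in F$ or some prefix of $w$ belongs to $F\cap G$.*

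*Proof.* Otherwise, take the path for $w$ and make $P$ true exactly at the nodes in $F$. The root satisfies the left-hand side but not the right-hand side. ∎

We now move a window along a helix, adding letters on the left and removing them on the right. A *window* is a word $b_n\cdots b_0$ over $\mathsf B$, with $n\geq1$, that contains $\#$ and satisfies $(b_0,b_n)\in V'$ and $(b_k,b_{k+1})\in H'$ for all $k<n$.

As with the grid roles in [HST99], each letter comes in two copies. For $b\in\mathsf B$ and $i\in\{0,1\}$, choose pairwise distinct words $[b,i]\in\Omega^+$ of equal length. We call $[b,i]$ a *block of parity* $i$, and write $\Sigma$ for the set of blocks. Let $M_i\subseteq\Sigma^+$ consist of the words whose last block has parity $i$. Let $W_i$ consist of the words in $M_i$ that spell a window when parities are ignored. These are regular languages over $\Omega$, automata for them can be computed from $\mathcal D$, and $M_0\cap M_1=\emptyset$.

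Let $P_0,P_1$ be concept names. The $\mathcal{FL}_0$-problem $\Gamma_{\mathcal D}$ contains, for $i\in\{0,1\}$ and $a\in\Sigma$,
$$\mathsf{type}(X_i,W_i,P_i),\quad\mathsf{type}(X_{i,a},M_i,P_i),\quad\mathsf{type}(Y_i,M_{1-i},P_i),\quad\mathsf{type}(N_a,\Omega^*,P_0),$$
together with the constraints

$$X_0\sqcap\mathop{\sqcap}_{a\in\Sigma}N_a\;\sqsubseteq^?\;\forall[\#,0].P_0\sqcap\mathop{\sqcap}_{a\in\Sigma}\forall a.N_a,\tag{U1}$$

$$\mathop{\sqcap}_{a\in\Sigma}X_{i,a}\;\sqsubseteq^?\;X_i,\tag{U2}$$

$$X_{1-i}\sqcap Y_i\;\sqsubseteq^?\;\mathop{\sqcap}_{a\in\Sigma}\forall a.X_{i,a}.\tag{U3}$$

Constraint (U1) produces a first window, (U2) selects a next block for each window, and (U3) adds this block and cuts off a suffix.

We write $\Gamma_{\mathcal D}[C_0,C_1]$ for the result of replacing each $P_i$ by $C_i$. The terminology $\mathcal T_0$ has the single axiom
$$P_0\sqcap P_1\;\sqsubseteq\;\forall R.(P_0\sqcap P_1)\sqcap\forall S.(P_0\sqcap P_1),$$
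which lets $P_0\sqcap P_1$ spread along role chains in the way a clash does.

**Lemma 3.5.** *Let $U$ be a third role name.*

1. *If $\mathcal D$ has a periodic tiling, then $\Gamma_{\mathcal D}$ has an $\mathcal{FL}_0$-unifier w.r.t. $\mathcal T_0$.*
2. *If $\Gamma_{\mathcal D}[A,\neg A]$ has an $\mathcal{ALN}$-unifier, then $\mathcal D$ has a periodic tiling.*
3. *If $\Gamma_{\mathcal D}[\exists U.\top,\forall U.\bot]$ has an $\mathcal{ALN}$-unifier, then so does $\Gamma_{\mathcal D}[A,\neg A]$.*

*Proof.* (1) Take a periodic helix of width $n$ with $c_0=\#$. Put
$$a_k=[c_k,\,k\bmod2],\qquad w_k=a_{k+n}\cdots a_k,\qquad F_i=\{w_k\mid k\bmod 2=i\}.$$
Then $F_i\subseteq W_i$, and $F_i$ is finite by periodicity. Define
$$\begin{aligned}
\sigma(X_i)&=\forall F_i.P_i, & \sigma(X_{i,a})&=\forall\{w_k\mid k\bmod2=i,\ a_{k+n+1}=a\}.P_i,\\
\sigma(Y_i)&=\forall F_{1-i}.P_i, & \sigma(N_a)&=\forall\{a_k\cdots a_0\mid 0\le k<n,\ a_{k+1}=a\}.P_0.
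\end{aligned}$$
By Lemma 3.3(1), $\sigma$ extends to a unifier of the type constraints.

The words on the right of (U1) are the $a_k\cdots a_0$ with $k\le n$. Those with $k<n$ occur in $\sigma(N_{a_{k+1}})$, and the remaining one is $w_0\in F_0$. The two sides of (U2) are equivalent. A particle on the right of (U3) has the form $\forall a_{k+n+1}w_k.P_i$ with $k\bmod2=i$, and
$$a_{k+n+1}w_k=w_{k+1}a_k.$$
Since $w_{k+1}\in F_{1-i}$, the left-hand side is subsumed by $\forall w_{k+1}.(P_0\sqcap P_1)$. With respect to $\mathcal T_0$, it is therefore subsumed by $\forall w_{k+1}a_k.P_i$.

(2) Lemma 3.3(2) assigns to each of the typed variables $X$ a finite language $F(X)$. Applying Lemma 3.4 to (U1), with $G=\emptyset$, gives
$$\{[\#,0]\}\cup\bigcup_a aF(N_a)\;\subseteq\;F(X_0)\cup\bigcup_aF(N_a).$$
Let $w$ be a longest word on the left. It lies in no $F(N_a)$, since $aw$ would then be a longer one. Hence $F(X_0)\neq\emptyset$.

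Now let $w\in F(X_i)$. By (U2) and Lemma 3.4, $w\in F(X_{i,a})$ for some block $a$. The word $aw$ belongs to $M_i$, so it is not in $F(Y_i)\subseteq M_{1-i}$. By (U3) and Lemma 3.4, some prefix $w'$ of $aw$ belongs to $F(X_{1-i})$. As $w'\in M_{1-i}$, this prefix is proper. Both words consist of whole blocks, so $|w'|\le|w|$.

Iterating gives an infinite sequence of words in $W_0\cup W_1$ whose lengths do not increase. After discarding an initial part, we have words $w_0,w_1,\dots$ with the same number $n+1$ of blocks. Each $w_{k+1}$ then arises from $w_k$ by adding one block on the left and removing exactly one on the right. So there is a sequence $c_0c_1\cdots$ over $\mathsf B$ such that $w_k$ spells $c_{k+n}\cdots c_k$ for every $k$. All these words are windows. The sequence is thus a helix, and Lemma 3.2 applies.

(3) Given an interpretation $\mathcal I$, form $\mathcal I'$ by adding an element $*$ with no concept names and no successors, and by reinterpreting $U$ as $A^{\mathcal I}\times\{*\}$. Whether a concept holds at $*$ does not depend on $\mathcal I$. Obtain $C^\circ$ from $C$ by replacing the outermost restrictions on $U$ as follows:

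- $(\geqslant n\,U)$ becomes $\top$ if $n=0$, $A$ if $n=1$, and $\bot$ otherwise; $\exists U.\top$ becomes $A$.
- $(\leqslant n\,U)$ becomes $\neg A$ if $n=0$, and $\top$ otherwise.
- $\forall U.D$ becomes $\top$ if $D$ holds at $*$, and $\neg A$ otherwise.

By induction, an element of $\Delta^{\mathcal I}$ satisfies $C$ in $\mathcal I'$ iff it satisfies $C^\circ$ in $\mathcal I$. Hence $C\sqsubseteq D$ implies $C^\circ\sqsubseteq D^\circ$. The translation sends $\exists U.\top$ to $A$ and $\forall U.\bot$ to $\neg A$, and no variable of the problem occurs under $\forall U$. So if $\sigma$ unifies the first problem, then $X\mapsto\sigma(X)^\circ$ unifies the second. ∎

**Theorem 3.6.** *Unification is undecidable*

1. *in $\mathcal{FL}_0(\mathbf K)$ whenever $\mathbf K$ is not clash-free, and in particular in $\mathcal{FL}_\neg$, $\mathcal{AL}$ and $\mathcal{ALN}$;*
2. *in $\mathcal{FL}_0$ with respect to the fixed terminology $\mathcal T_0$.*

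*Proof.* Let $\mathbf K$ not be clash-free. If $\neg\in\mathbf K$, let $(C_0,C_1)=(A,\neg A)$. Otherwise let $(C_0,C_1)=(\exists U.\top,\forall U.\bot)$, written with $(\geqslant1\,U)$ and $(\leqslant0\,U)$ where necessary. Consider the following statements.

- (a) $\mathcal D$ has a periodic tiling.
- (b) $\Gamma_{\mathcal D}$ has an $\mathcal{FL}_0$-unifier w.r.t. $\mathcal T_0$.
- (c) $\Gamma_{\mathcal D}[C_0,C_1]$ has an $\mathcal{FL}_0(\mathbf K)$-unifier.

By Lemma 3.5, (a) implies (b) and (c) implies (a). Since $C_0\sqcap C_1$ is unsatisfiable, every interpretation becomes a model of $\mathcal T_0$ when each $P_i$ is given the extension of $C_i$. Replacing $P_i$ by $C_i$ in a unifier therefore shows that (b) implies (c). The three statements are equivalent, and (a) is undecidable. ∎

### 3.2 Terminologies and a single variable

In $\Gamma_{\mathcal D}$, the number of variables grows with $\mathcal D$. If the terminology may vary, the same alternation of parities lets us work with one variable.

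We treat $\mathcal{FL}_0$ and $\mathcal{ELI}$ together. Write $\langle R\rangle C$ for $\forall R.C$ in $\mathcal{FL}_0$, and for $\exists R.C$ in $\mathcal{ELI}$. In $\mathcal{ELI}$, an axiom $C\sqsubseteq\forall R.D$ stands for the equivalent axiom $\exists R^-.C\sqsubseteq D$. The problem $\Gamma_1$ consists of
$$\mathit{All}_0\sqsubseteq^?X,\qquad\mathit{Start}\sqcap\langle S\rangle(\mathit{Run}_0\sqcap X)\sqsubseteq^?X,\qquad\mathit{Test}\sqcap X\sqsubseteq^?\mathit{Halt},$$
where $X$ is the only variable.

We use the usual table of the computation of a deterministic Turing machine $M$ on the empty tape. It is given by a finite alphabet $Q$, four distinct symbols $e,s,b,h\in Q$, and a function $f:Q^3\to Q$. Its rows are $c_0=e\,s\,b\,b\cdots$ and
$$c_{t+1}(0)=e,\qquad c_{t+1}(j+1)=f(c_t(j),c_t(j+1),c_t(j+2)).$$
The symbol $e$ occurs only in position $0$, and $h$ occurs in some row iff $M$ halts.

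The terminology $\mathcal T_M$ uses concept names $q^0,q^1$ for $q\in Q$. It has the following axioms, for all $i\in\{0,1\}$, $p,q,r\in Q$ and $U\in\Omega$:

- (T1) $\mathit{Start}\sqsubseteq e^0\sqcap\langle R\rangle(s^0\sqcap\langle R\rangle\mathit{Blank})$ and $\mathit{Blank}\sqsubseteq b^0\sqcap\langle R\rangle\mathit{Blank}$.
- (T2) $\mathit{All}_i\sqsubseteq q^i\sqcap\langle R\rangle\mathit{All}_i\sqcap\langle S\rangle\mathit{All}_{1-i}$.
- (T3) $\mathit{Run}_i\sqsubseteq\forall R.\mathit{Run}_i$ and $\mathit{Run}_i\sqsubseteq\forall S.\mathit{Run}_{1-i}$.
- (T4) $\mathit{Run}_i\sqcap e^i\sqsubseteq e^{1-i}$ and $\mathit{Run}_i\sqcap p^i\sqcap\langle R\rangle(q^i\sqcap\langle R\rangle r^i)\sqsubseteq\forall R.f(p,q,r)^{1-i}$.
- (T5) $\mathit{Test}\sqsubseteq\forall U.\mathit{Test}$, $\;\mathit{Test}\sqcap h^i\sqsubseteq\mathit{Halt}$, and $\mathit{Test}\sqcap\langle U\rangle\mathit{Halt}\sqsubseteq\mathit{Halt}$.

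Intuitively, $X$ describes part of the table. The second constraint moves every row one $S$-step down and computes its successor there. The first constraint excludes the old row, which now has the wrong parity.

**Lemma 3.7.** *In both $\mathcal{FL}_0$ and $\mathcal{ELI}$, $\Gamma_1$ has a unifier w.r.t. $\mathcal T_M$ iff $M$ halts.*

*Proof.* Indices of $\mathit{Run}$ and superscripts are read modulo $2$.

Suppose that $c_N(m)=h$, so $N\ge1$. For $t\le N$, put
$$D_t=c_t(0)^t\sqcap\langle R\rangle\bigl(c_t(1)^t\sqcap\langle R\rangle(\cdots\sqcap\langle R\rangle c_t(m+N-t)^t)\bigr).$$
Let $C_N=D_N$, let $C_t=D_t\sqcap\langle S\rangle C_{t+1}$ for $t<N$, and set $\sigma(X)=C_0$. The first constraint follows from (T2), and the third from (T5). By (T3) and (T4), $\mathit{Run}_t\sqcap D_t\sqsubseteq_{\mathcal T_M}D_{t+1}$ for $t<N$. A downward induction using (T3) then gives $\mathit{Run}_t\sqcap C_t\sqsubseteq_{\mathcal T_M}C_{t+1}$. Since $\mathit{Start}\sqsubseteq_{\mathcal T_M}D_0$ by (T1), the second constraint holds as well.

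Conversely, let $\sigma$ be a unifier. Consider interpretations with domain $\Omega^*$ in which $u$ has the single $R$-successor $uR$ and the single $S$-successor $uS$, and all other roles are empty. We identify them with sets of facts $A(u)$. The *level* of $A(u)$ is the number of occurrences of $S$ in $u$. On this tree the axioms are Horn rules, so every set $\Phi$ of facts is contained in a least model $\mathrm{cl}(\Phi)$.

The model $J=\mathrm{cl}(\{\mathit{All}_0(\varepsilon)\})$ consists of the facts $\mathit{All}_i(u)$ and $q^i(u)$ whose level has parity $i$. By the first constraint, its root satisfies $\sigma(X)$.

There is a set $\Phi\subseteq J$ such that, in each of these interpretations, $\sigma(X)$ holds at $u$ iff all facts in $u\Phi=\{A(uv)\mid A(v)\in\Phi\}$ hold. For $\mathcal{FL}_0$, take the facts $A(v)$ such that $v\in\Omega^*$ and $\forall v.A$ is a particle of $\sigma(X)$. For $\mathcal{ELI}$, note that all roles and their inverses are partial functions. So the tree of $\sigma(X)$ has at most one role-preserving map into $\Omega^*$ that sends its root to $u$. It has one for $u=\varepsilon$, as $J$ shows, and prefixing by $u$ gives the one for $u$. Take for $\Phi$ the facts required by the map for $\varepsilon$.

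We claim that $\Phi$ is contained in
$$\Psi=\{c_t(j)^t(S^tR^j)\mid t,j\ge0\}.$$
Put $I=\{\mathit{Start}(\varepsilon),\mathit{Run}_0(S)\}$. The second constraint gives $\Phi\subseteq\mathrm{cl}(I\cup S\Phi)$. In this closure $\mathit{Test}$ is empty, so only (T1)–(T4) are used. These derive a fact of level $t$ only from facts of level at most $t$.

Assume that the facts of $\Phi$ below level $t$ lie in $\Psi$. Then those of level $t$ lie in $\mathrm{cl}(I\cup S\Psi)$. This closure consists of $\Psi$, $S\Psi$, and facts about $\mathit{Start}$, $\mathit{Blank}$ and $\mathit{Run}_i$. To see this, observe that (T1) supplies row $0$, and that the nodes $S^{k+1}R^j$ carry $\mathit{Run}_k$ but not $\mathit{Run}_{k+1}$. Thus (T4) derives row $k+1$ from the shifted row $k$, and derives nothing from the result. The facts of $S\Psi$ have the wrong parity to lie in $J$. Hence the closure meets $J$ in $\Psi$, and the claim follows by induction on $t$.

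The third constraint gives $\mathit{Halt}(\varepsilon)\in\mathrm{cl}(\{\mathit{Test}(\varepsilon)\}\cup\Phi)$. Since $\Phi\subseteq\Psi$, only (T5) applies here. So $\Phi$ contains a fact $h^i(u)$, and $M$ halts. ∎

As the halting problem is undecidable, we obtain:

**Theorem 3.8.** *For both $\mathcal{FL}_0$ and $\mathcal{ELI}$, it is undecidable whether the fixed one-variable problem $\Gamma_1$ has a unifier with respect to a given terminology.*

## 4 An ExpTime-algorithm for the Clash-free Logics

We now show that Theorem 3.6(1) covers all undecidable cases. Among the clash-free logics, $\mathcal{FL}_0$ and $\mathcal{FL}_\bot$ are already known to be decidable [BN01, Mor24]. We use the ExpTime-completeness of the former. For the logics with $\bot$ or $\leqslant$ we give a direct argument, based on the representation of concepts by languages from [BKBM99].

The *code* of a particle of $\mathcal{FL}_0(\{\bot,\leqslant\})$ is a word over the role names, the concept names, and a further letter $\flat$:
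$$\forall w.A\mapsto wA,\qquad\forall w.\bot\mapsto w,\qquad\forall w.(\leqslant n\,R)\mapsto wR\flat^n.$$
The equivalent particles $\forall wR.\bot$ and $\forall w.(\leqslant0\,R)$ have the same code.

**Lemma 4.1.**

1. *In $\mathcal{FL}_0(\{\exists,\geqslant\})$, $C\sqsubseteq D$ iff every particle $\forall w.A$ of $D$ occurs in $C$ and, for every particle $\forall w.(\geqslant n\,R)$ of $D$, some $\forall w.(\geqslant m\,R)$ with $m\ge n$ occurs in $C$.*
2. *In $\mathcal{FL}_0(\{\bot,\leqslant\})$, $C\sqsubseteq D$ iff the code of every particle of $D$ has a prefix that is the code of a particle of $C$.*

*Proof.* Both conditions are sufficient by the semantics. For necessity, take a particle $\forall w.E$ of $D$ that violates the condition.

For (1), take the infinite tree in which every node has all concept names and infinitely many successors for each role. At the nodes reached by $w$, remove $A$ if $E=A$, and keep only $n-1$ of the $R$-successors if $E=(\geqslant n\,R)$. The root satisfies $C$ but not $D$.

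For (2), take the path for $w$, with all concept names true everywhere. If $E=A$, remove $A$ at $w$. If $E=(\leqslant n\,R)$, give $w$ exactly $n+1$ $R$-successors, again with all concept names. A particle fails at the root iff its code is a prefix of the code of $\forall w.E$. So the root satisfies $C$ but not $D$. ∎

**Definition 4.2.** A *cone* over a finite non-empty alphabet $\Lambda$ is a language $F\Lambda^*$ with $F$ finite. A *cone system* is a finite set of constraints of the forms
$$X=\Lambda^*,\qquad X=aY\quad(a\in\Lambda),\qquad X\subseteq Y_1\cup\dots\cup Y_k\quad(k\ge0).$$
A *solution* assigns cones to the unknowns so that all constraints hold.

With polynomially many auxiliary unknowns, such a system can express any inclusion between finite unions of terms $wX$ and $w\Lambda^*$.

**Lemma 4.3.** *Solvability of cone systems is decidable in exponential time.*

The proof is given in the appendix. For a word $w$, it records the order in which the unknowns come to contain longer and longer prefixes of $w$. There are only exponentially many such records. A Büchi condition then expresses that membership is settled after a bounded number of letters.

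**Theorem 4.4.** *Unification in $\mathcal{FL}_0(\mathbf K)$ is ExpTime-complete if $\mathbf K$ is clash-free, and undecidable otherwise.*

*Proof.* By Theorem 3.6, we may assume that $\mathbf K$ is clash-free, and by [BN01] that it is non-empty. Let $\Gamma$ be a problem. Adding a trivial constraint if necessary, we assume that it mentions a role name.

*The case $\mathbf K\subseteq\{\exists,\geqslant\}$.* Let $k$ be the maximum of $1$ and the numbers in $\Gamma$. Replace each $(\geqslant n\,R)$ by a conjunction $E_{R,1}\sqcap\dots\sqcap E_{R,\min(n,k)}$ of fresh concept names. By Lemma 4.1(1) this preserves subsumption, so it turns a unifier of $\Gamma$ into an $\mathcal{FL}_0$-unifier of the translated problem. Conversely, substituting $(\geqslant n\,R)$ for $E_{R,n}$, where $n\le k$, turns such a unifier into one of $\Gamma$. The upper bound follows from [BN01].

*The case $\mathbf K\subseteq\{\bot,\leqslant\}$.* Let $\Lambda$ consist of the role and concept names of $\Gamma$, together with $\flat$ if ${\leqslant}\in\mathbf K$. A pattern $C$ is a conjunction of particles and of terms $\forall w.X$. Let $\ell(C)$ be the union of $c\Lambda^*$ for the codes $c$ of these particles, and of $wX$ for these terms. For each $C\sqsubseteq^?D$ in $\Gamma$, require $\ell(D)\subseteq\ell(C)$. For each variable $X$, require either $X\subseteq(\Lambda\setminus\{\flat\})\Lambda^*$ or, if $\bot\in\mathbf K$, $X=\Lambda^*$. These choices give at most exponentially many cone systems of polynomial size. We claim that $\Gamma$ has a unifier iff one of them is solvable.

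Given a unifier $\sigma$, assign to $X$ the cone generated by those codes of particles of $\sigma(X)$ that lie in $\Lambda^*$. A prefix of a word in $\Lambda^*$ is again in $\Lambda^*$, so the inclusions hold by Lemma 4.1(2). No code begins with $\flat$, and the empty code needs $\bot$, so one of the permitted choices holds for each $X$.

Given a solution $X\mapsto F_X\Lambda^*$, take $F_X=\{\varepsilon\}$ wherever $X=\Lambda^*$ was chosen. Then no word in $F_X$ begins with $\flat$, and $\varepsilon\in F_X$ only if $\bot\in\mathbf K$. So every code in $F_X$ belongs to a particle of $\mathcal{FL}_0(\mathbf K)$. Let $\sigma(X)$ be the conjunction of these particles. For a constraint $C\sqsubseteq^?D$, the code of each particle of $\sigma(D)$ lies in $\ell(C)$. It therefore has a prefix that is the code of a particle of $C$, or a prefix $wv$ with $\forall w.X$ in $C$ and $v\in F_X$. In the latter case, $v$ is a factor of a code and does not begin with $\flat$, so it is itself a code. Hence $wv$ is the code of a particle of $\sigma(C)$. By Lemma 4.1(2), $\sigma$ is a unifier. Lemma 4.3 now gives the upper bound.

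*Hardness.* Given an $\mathcal{FL}_0$-problem, take a fresh variable $Z$. Add $Z\sqsubseteq^?X$ for every variable $X$, and add
$$\mathop{\sqcap}_AA\;\sqcap\;\mathop{\sqcap}_R\forall R.Z\;\sqsubseteq^?\;Z,$$
where $A$ and $R$ range over the names in the problem. As in Lemma 3.3(2), the values of an $\mathcal{ALN}$-unifier then hold in every finite tree in which these concept names are true everywhere. They therefore have only particles $\forall w.A$, and are equivalent to $\mathcal{FL}_0$-concepts. Conversely, an $\mathcal{FL}_0$-unifier remains a unifier when particles with other names are deleted. It extends to $Z$ by taking all particles $\forall w.A$ over the given names, up to a sufficient depth. Hardness thus follows from [BN01]. ∎

## 5 Discussion

Subsumption and matching in $\mathcal{ALN}$ are decidable in polynomial time [BKBM99], and for these problems a clash between two conjuncts is handled much like an explicit $\bot$. For unification, Theorem 4.4 shows that the two lie on opposite sides of the border of decidability. Since subsumption is decidable, it also follows that the size of a smallest $\mathcal{ALN}$-unifier has no computable bound. Any tool that searches for unifiers up to a computed size must therefore be incomplete.

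Some questions remain. Both of our terminologies have conjunctions on the left-hand sides of their axioms, and we do not know whether unification in $\mathcal{FL}_0$ is decidable for terminologies without them. The reduction for $\mathcal{ELI}$ relies on its terminology, so it does not settle unification in $\mathcal{ELI}$ without one.

## Appendix

It remains to prove Lemma 4.3.

**Lemma.** *Solvability of cone systems is decidable in exponential time.*

Fix a system with $n$ unknowns. We write $w|_k$ for the prefix of $w$ of length $k$.

A set $s$ of unknowns is *closed* if it contains $X$ for every constraint $X=\Lambda^*$, and contains some $Y_j$ for every constraint $X\subseteq Y_1\cup\dots\cup Y_k$ with $X\in s$. A *chain* is a sequence $s_0\subsetneq\dots\subsetneq s_m$ of closed sets, with $m\geq0$, such that $s_0$ contains no $X$ that has a constraint $X=bY$.

For $a\in\Lambda$, an *$a$-step* from $s_0,\dots,s_m$ to $s'_0,\dots,s'_{m'}$ is a non-decreasing map $p:\{1,\dots,m'\}\to\{0,\dots,m\}$ such that, for every constraint $X=bY$:

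- (S1) if $X\in s'_j$ with $j\ge1$, then $b=a$ and $Y\in s_{p(j)}$;
- (S2) if $b=a$ and $Y\in s_i$, then $X\in s'_j$ for some $j\ge1$ with $p(j)\le i$.

A *tableau* assigns a chain $s^w$ to each $w\in\Lambda^*$, where $s^\varepsilon$ consists of a single set, and assigns to each word $aw$ an $a$-step $p_{aw}$ from $s^w$ to $s^{aw}$. The *age* of an index is defined by
$$\mathrm{age}_w(0)=0,\qquad\mathrm{age}_{aw}(j)=\mathrm{age}_w(p_{aw}(j))+1\quad(j\ge1).$$
By induction, $\mathrm{age}_w$ is non-decreasing and at most $|w|$. A tableau is *bounded* if its ages have a common bound. We show that the system is solvable iff it has a bounded tableau, and then decide the latter.

**(Soundness)** Given a bounded tableau, put
$$F_X=\{\,w|_{\mathrm{age}_w(j)}\mid w\in\Lambda^*,\ X\in s^w_j\,\}.$$
These sets are finite. Since all $s^w_j$ are closed, the cones $F_X\Lambda^*$ satisfy the constraints of the first and third form. Consider a constraint $X=bY$.

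A word in $F_X$ comes from some $X\in s^v_j$. Here $j\ge1$, so $v$ has the form $aw$. By (S1), $a=b$ and $Y\in s^w_i$ for $i=p_{aw}(j)$. The word is thus $b\,(w|_{\mathrm{age}_w(i)})$, which lies in $bF_Y$.

Conversely, let $u=w|_{\mathrm{age}_w(i)}$ with $Y\in s^w_i$. By (S2), $X\in s^{bw}_j$ for some $j\ge1$ with $p_{bw}(j)\le i$. Then $\mathrm{age}_{bw}(j)\le|u|+1$, so $bu$ has a prefix in $F_X$. Hence $F_X\Lambda^*=bF_Y\Lambda^*$.

**(Completeness)** Take a solution whose cones are generated by words of length at most $d$. Let $\tau(u)$ be the set of unknowns whose value contains $u$. This set is closed and can only grow when $u$ is extended on the right. Moreover, $\tau(u)=\tau(u|_d)$ if $|u|\ge d$.

Let $s^w$ list the distinct values of $\tau$ on the prefixes of $w$. It is a chain, because $s^w_0=\tau(\varepsilon)$ and $\varepsilon\notin bY$. Let $k_w(j)\le d$ be the length of the shortest prefix with value $s^w_j$. For $j\ge1$ we have $k_{aw}(j)\ge1$, and we define $p_{aw}(j)$ by
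$$s^w_{p_{aw}(j)}=\tau\bigl(w|_{k_{aw}(j)-1}\bigr).$$
This map is non-decreasing. Condition (S1) holds because $au\in bY$ implies $a=b$ and $u\in Y$.

For (S2), let $X=aY$ be a constraint and $Y\in s^w_i$. Choose $j$ with $s^{aw}_j=\tau(a\,(w|_{k_w(i)}))$. Then $X\in s^{aw}_j$, so $j\ge1$. Also $k_{aw}(j)\le k_w(i)+1$, so $p_{aw}(j)\le i$.

Finally, $k_w(p_{aw}(j))\le k_{aw}(j)-1$. Induction on $|w|$ gives $\mathrm{age}_w(j)\le k_w(j)\le d$, so the tableau is bounded.

**(Complexity)** We use the breakpoint construction of [MH84]. Consider a game whose positions are pairs $(s,O)$, where $s$ is a chain and $O$ is a set of its indices. Builder first chooses a position $(s,\emptyset)$ in which $s$ consists of a single set. In each round, Spoiler chooses $a\in\Lambda$. Builder answers with a chain $s'$ and an $a$-step $p$ from $s$ to $s'$, and loses if there is none. The new position is $(s',O')$, where $O'=p^{-1}(O)$ if $O\ne\emptyset$, and $O'$ contains all indices of $s'$ otherwise. Builder wins an infinite play if $O=\emptyset$ infinitely often.

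If there is a bounded tableau, Builder wins by following it, adding Spoiler's letters to the left of the current word. Indeed, if $O$ is refilled and then stays non-empty for $k$ further rounds, its members have age at least $k$.

Conversely, if Builder wins this Büchi game, she has a positional winning strategy [GTW02]. Playing the letters of each word from right to left against this strategy defines a tableau. Let $N$ be the number of positions. No play has $N+1$ consecutive positions with $O\neq\emptyset$, since Spoiler could otherwise repeat a cycle of such positions forever.

Suppose that an index has age $k\ge2N+1$ in round $t$. Following the steps backwards, it has an ancestor in each of the rounds $t-k,\dots,t$. One of the first $N+1$ of these rounds has $O=\emptyset$. In all the later ones, the ancestor belongs to $O$. This gives at least $k-N\ge N+1$ consecutive positions with $O\ne\emptyset$, a contradiction. So the tableau is bounded.

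A chain is determined by the least index, if any, at which each unknown appears. There are thus at most $(n+2)^n$ chains, and the game has size $|\Lambda|\cdot2^{O(n\log n)}$. It can be constructed in exponential time, and Büchi games are solvable in time polynomial in their size [GTW02]. ∎
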